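\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{theor}{Theorem}[section]
\newtheorem{propo}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}

\title{Periodic simplicial arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Affine Weyl arrangements cut space periodically into simplices. Already in the plane there are infinitely many other hyperplane arrangements with this property, and no classification is known. We prove a finiteness theorem for this class in all dimensions $d\ge2$. There is an absolute constant $C$ such that, in suitable coordinates, every periodic simplicial arrangement in $\RR^d$ consists of hyperplanes with integral equations whose linear coefficients are at most $C$ in absolute value. In particular, triangulations of the two-dimensional torus by closed geodesics have a bounded number of slopes. Our main tool is an action of $\widehat\ZZ^\times$ on periodic arrangements which preserves simpliciality.
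\end{abstract}

\maketitle

\section{Introduction}

An \emph{affine simplicial arrangement} is a locally finite set of affine hyperplanes in $\RR^d$ all of whose chambers are bounded simplices. Its cone is a Tits arrangement of rank $d+1$ in the sense of \cite{CMW}. It is \emph{periodic}, or toric, if it is invariant under a lattice of translations.

Finite simplicial arrangements go back to Melchior \cite{Mel}. Gr\"unbaum's catalogue \cite{Gru} suggests that, apart from a few series, there are only finitely many irreducible ones of rank three. The catalogue keeps growing: Silva \cite{Sil} recently found a sporadic example with $51$ lines. Complete lists are known for crystallographic arrangements \cite{CH} and for supersolvable ones \cite{CM}. In the latter case Cuntz and M\"ucksch showed that irreducibility forces integrality from rank four on.

Less is known in the affine case. Cuntz \cite{C14} determined the simplicial arrangements which consist of all integral shifts of a crystallographic arrangement of rank two. The same paper contains a conjecture of Cuntz and M\"uhlherr which allows only nine sets of directions for affine crystallographic arrangements of rank three. Cuntz and Geis \cite{CG17} classified the affine Tits arrangements whose roots lie on a cubic curve. Closest to our work is the recent theorem of Cuntz \cite{C26} that a simplicial arrangement
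$$\{a_ix+b_iy=c\mid 1\le i\le n,\ c\in\ZZ\},\qquad \gcd(a_i,b_i)=1,$$
has $n\le12$. Here every parallel class is an arithmetic progression, and one special vertex lies on a line of every class.

In general the parallel classes can be irregular. For any periodic set $S\subseteq\ZZ$, the lines
$$x\in\ZZ,\qquad y\in\ZZ,\qquad x+y\in\ZZ,\qquad x-y\in S$$
triangulate the plane. Hence there are infinitely many periodic simplicial arrangements, and the periodic version of Gr\"unbaum's finiteness problem is whether they all fit into a single one. They do, with a bound that is independent of the dimension.

\begin{theor}\label{main}
There is an absolute constant $C$ with the following property. Let $\Ac$ be a periodic simplicial arrangement in $\RR^d$, $d\ge2$.
\begin{enumerate}
\item In suitable affine coordinates every hyperplane of $\Ac$ has an equation
$$a_1x_1+\dots+a_dx_d=c\qquad\text{with } a_i,c\in\ZZ,\quad |a_i|\le C.$$
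\item $\Ac$ has at most $Cd^2$ parallel classes.
\end{enumerate}
\end{theor}

No special vertex, crystallographic condition or bound on the period is assumed. The order $d^2$ is attained by type $\tilde A_d$. Part (1) immediately gives:

\begin{corol}
In each dimension $d\ge2$, periodic simplicial arrangements have only finitely many sets of directions and only finitely many localizations at vertices, up to linear isomorphism.
\end{corol}

We do not compute $C$, and the proof would give a very large value. We also prove nothing about non-periodic or finite arrangements.

The starting point is that simpliciality is an Euler characteristic condition, as in \cite{CG15,C26}. It is therefore preserved when the torsion points of the torus are multiplied by a unit of $\widehat\ZZ$. This is reminiscent of the dilation lemma for tilings \cite{Tij}. In a random conjugate of an arrangement with $N$ directions, small triangles turn out to be as rare as for random lines, up to a power of $\log N$. For large $N$ this forces many vertices of high multiplicity, and the boundaries of their stars carry too many small triangles.

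Section \ref{sec:prelim} fixes notation and lists the results we quote. Conjugates are introduced in Section \ref{sec:conj}. In Section \ref{sec:prog} we split parallel classes into dense subsets of progressions and estimate small triangles. The last two sections prove Theorem \ref{main} for $d=2$ and for $d\ge3$.

\section{Recollection and preliminaries}\label{sec:prelim}

Constants implied by $\ll$ and $O(\cdot)$ are absolute. For $K\ge3$, the symbol $K^*$ denotes a quantity $\exp((\log K)^{O(1)})$, not necessarily the same at each occurrence.

\subsection{Periodic line arrangements}

Up to the end of Section \ref{sec:rk3}, $\Ac$ is a periodic simplicial arrangement of lines in a plane $V$. We may always replace its lattice $\Lambda$ by a sublattice of finite index. By local finiteness the lines have rational directions with respect to $\Lambda$ and form finitely many orbits. Let $J$ be the set of parallel classes, and let $N=|J|\ge3$.

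The \emph{multiplicity} of a vertex is the number of lines through it. Its \emph{star} is the union of the closed chambers containing it. Part (3) of the next lemma is the standard rigidity of triangulations under parallel redrawing.

\begin{lemma}\label{basic}
\begin{enumerate}
\item Stars are convex.
\item No edge joins two double points.
\item Let $\Pi$ be $V$ or a convex polygon which is a union of closed chambers. Let $f$ map the vertices in $\Pi$ to $V$, such that $f(v)-f(v')\in\RR(v-v')$ for every edge $vv'$ in $\Pi$. Then $f(v)=\lambda v+t$ for some $\lambda\in\RR$, $t\in V$.
\item Differences of vertices lie in $\QQ\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The star of $v$ is a closed chamber of the arrangement of lines not containing $v$.

(2) Otherwise the triangles on the two sides of the edge would have the same third vertex.

(3) This holds on each triangle, and triangles with a common edge give the same $\lambda$ and $t$.

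(4) Let $\Lambda=\ZZ^2$, and let $\phi:\RR\to\QQ$ be $\QQ$-linear with $\phi(1)=0$. Since edges have rational directions, (3) applies to $f=(\phi,\phi)$. This map is periodic, hence constant on the vertices. As $\phi$ was arbitrary, the claim follows.
\end{proof}

We take a vertex as the origin. Given a Euclidean structure, class $j$ consists of the lines $\langle n_j,x\rangle=s$ with $s\in S_j$, where $|n_j|=1$ and $S_j\subset\RR$ is periodic. Let $\rho_j$ be the density of $S_j$. We write $\theta_{ij}$ or $\theta(\cdot,\cdot)\in[0,\pi/2]$ for the angle between two directions.

The norm $x\mapsto\sum_j\rho_j|\langle n_j,x\rangle|$ does not depend on the Euclidean structure. By John's theorem we may choose the structure so that this norm lies between $|x|$ and $\sqrt2|x|$. Averaging over the unit circle gives $\sum\rho_j\le\pi/\sqrt2$. After rescaling we thus have, from now on,
\begin{equation}\label{iso}
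\sum_j\rho_j=1,\qquad \sum_j\rho_j\sin\theta(e,j)\ge\tfrac13\quad\text{for every direction }e.
\end{equation}

For $i\ne j$, the intersection points of the classes $i$ and $j$ have density $\rho_i\rho_j\sin\theta_{ij}$. If $x$ is uniform in $V/\Lambda$, then $\langle n_i,x\rangle$ and $\langle n_j,x\rangle$ are independent and uniform modulo the periods. Densities in the plane always mean numbers of $\Lambda$-orbits divided by the area of $V/\Lambda$.

\subsection{Additive combinatorics and sieves}

The energy $E(X,Y)$ of two finite subsets of an abelian group is the number of solutions of $x+y=x'+y'$, and $E(X)=E(X,X)$. A \emph{coset progression} of dimension $r$ is a set
$$P=G_0+\Big\{\sum_{i=1}^r\nu_ib_i\ \Big|\ \nu_i\in\ZZ,\ |\nu_i|\le L_i\Big\}$$
with $G_0$ a finite subgroup. It is \emph{proper} if all these sums are distinct. The following combines the Balog--Szemer\'edi--Gowers theorem and the Pl\"unnecke--Ruzsa inequalities \cite{TV} with Sanders' theorem \cite[Thm.~1.1]{San}.

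\begin{theor}\label{sanders}
If $E(T)\ge|T|^3/K$, then there are a nonempty $T_1\subseteq T$ and a proper coset progression $P$ of dimension at most $(\log K)^{O(1)}$ with $|P|\ge|T|/K^*$ and $|T_1+P|\le K^{O(1)}|T_1|$.
\end{theor}

We need Elekes' theorem on rich lines in a quantitative form.

\begin{theor}[{\cite[Thm.~2.3]{PRRW}}]\label{elekes}
Let $A\subset\RR$ be finite and $|A|^{-1/2}\ll\alpha\le1$. Suppose that $k$ lines, neither horizontal nor vertical, each contain at least $\alpha|A|$ points of $A\times A$. Then $\gg\alpha^{12}k^3/|A|^2$ of them are parallel, or $\gg\alpha^6k^2/|A|$ of them are concurrent.
\end{theor}

\begin{theor}\label{sieves}
Let $q$ be a positive integer.
\begin{enumerate}
\item \textup{(Brun, see \cite[Thm.~2.2]{HR})} For $y\ge1$, the number of positive integers $a\le y$ prime to $q$ is $\ll y\prod_{p\mid q,\,p\le y}(1-1/p)$.
\item \textup{(Iwaniec \cite{Iwa})} If one residue class is forbidden modulo each prime divisor of $q$, then every interval of length $c_0\log^2(2q)$ contains an integer which is not forbidden. Here $c_0$ is absolute.
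\end{enumerate}
\end{theor}

\section{Conjugates of periodic arrangements}\label{sec:conj}

The group $\widehat\ZZ^\times$ acts by multiplication on every torsion abelian group, compatibly with all homomorphisms. We write $\EE$ for the average over $\sigma\in\widehat\ZZ^\times$. If $X\subset\QQ Q$ has period $Q$, let $X^\sigma$ be the preimage of $\sigma(X/Q\ZZ)$. This does not depend on the chosen period.

By Lemma \ref{basic}(4) this applies to the sets $S_j$. The \emph{conjugate} $\Ac^\sigma$ is the arrangement given by the same $n_j$ and the sets $S_j^\sigma$. It has the same densities $\rho_j$.

\begin{lemma}\label{conj}
\begin{enumerate}
\item Every $\Ac^\sigma$ is simplicial.
\item Distinct elements of $S_j^\sigma$ have distance at least $1$.
\item If $Q$ is a period of $S_j$, then differences of elements of $S_j$ have order at most $Q$ in $\RR/Q\ZZ$.
\end{enumerate}
\end{lemma}
\begin{proof}
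(1) Multiplication by $\sigma$ on $\QQ\Lambda/\Lambda$ maps the vertices of $\Ac$ bijectively to those of $\Ac^\sigma$ and preserves multiplicities. By Euler's formula on the torus, the sum of (multiplicity $-\,3$) over the vertices equals the sum of ($3\,-$ number of sides) over the chambers. It vanishes exactly for simplicial arrangements.

(2) Consider consecutive parallel lines at distance $\varepsilon$. Every perpendicular segment between them meets a further line, since a triangle has no parallel sides. The mean number of further lines meeting such a segment is at most $\varepsilon\sum\rho_i=\varepsilon$.

(3) An element of order $q$ is conjugate to $Q/q$. Now apply (2).
\end{proof}

For $z\in\QQ/\ZZ$ and $x>0$ put
$$W_x(z)=\EE\,\#\{y\in\sigma z+\ZZ\mid 0<|y|\le x\}.$$
Let $\lambda(t)=\log\log(t+20)$. We write $\varphi$ for Euler's function and $\tau$ for the number of divisors.

\begin{lemma}\label{W}
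We have $W_x(z)\ll x\lambda(1/x)$. If $z$ has order $q$ and $qx\ge q^{1/5}$, then $W_x(z)\ll x$.
\end{lemma}
\begin{proof}
We have $W_x(z)=2\,\#\{1\le a\le qx\mid (a,q)=1\}/\varphi(q)$. This vanishes if $qx<1$. Otherwise Theorem \ref{sieves}(1) gives
$$W_x(z)\ll x\prod_{p\mid q,\ p>qx}(1-1/p)^{-1}.$$
If one of these primes is omitted, the product of the others is less than $1/x$. So the first claim follows from $m/\varphi(m)\ll\lambda(m)$. In the second case there are at most five such primes.
\end{proof}

A loss of this kind also occurs in the overlap estimates for the Duffin--Schaeffer problem \cite{PV}. We shall need $x$ of the size of the inverse period, on which we have no control. The next lemma removes this dependence on average.

\begin{lemma}\label{bilinear}
Let $X,Y\subset\QQ/\ZZ$ be contained in cosets of subgroups $G_1,G_2$ whose orders lie in $[Q/K,KQ]$. For $x\ge1/(KQ)$ we have
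$$\sum_{s\in X,\,t\in Y}W_x(s-t)\ll x\big(|X||Y|\log K+Q^2/K\big).$$
\end{lemma}
\begin{proof}
We may assume that $K$ is large. Put $G_0=G_1\cap G_2$, $D=|G_0|$ and
$$I=[G_1+G_2:G_0]=|G_1||G_2|/D^2.$$
Then $1/(xD)\le K^2\sqrt I$. Let $R=\lceil(K\lambda(I))^8\rceil$, $m=R!$, and $g=|mG_0|\ge D/m$. The average of $W_x$ over $z+mG_0$ is
$$\overline W(z)=g^{-1}W_{xg}(gz)\ll x\lambda(mK^2\sqrt I).$$

We first bound the sum for $\overline W$. If $I\le\exp(K^{20})$, then $\overline W\ll x\log K$ and we are done. Otherwise $mK^2\le I^{1/20}$, so $xg\ge I^{-0.55}$. By Lemma \ref{W} we then have $\overline W(z)\ll x$ whenever $z$ has order at least $I^{0.7}$ modulo $G_0$.

Let $s,t$ run through the full cosets of $G_1,G_2$. Modulo $G_0$, the difference $s-t$ is equidistributed on a coset of a group of order $I$. At most $\tau(I)$ different orders occur in this coset. So at most $\tau(I)I^{0.7}\ll I^{0.8}$ of its elements have order below $I^{0.7}$. The corresponding pairs contribute
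$$\ll I^{-0.2}K^2Q^2x\lambda(I)\ll xQ^2/K.$$

It remains to treat $W_x-\overline W$. Fix $z$, and regard $t\mapsto(W_x-\overline W)(z+t)$ as a function on $G_0$. Its Fourier coefficient vanishes at the characters trivial on $mG_0$. Any other character $\chi$ has order $r>R$, and the coefficient is
$$\sum_{t\in G_0}W_x(z+t)\chi(t)=\EE\sum_{0<|y|\le x,\ \sigma y\in z+G_0}\chi(\sigma y-z).$$
Let $h$ be the order of $Dz$. Only numbers $y=a/(hD)$ with $(a,h)=1$ occur.

For fixed $a$ the admissible $\sigma$ form a set of measure $1/\varphi(h)$. They are of the form $\sigma=\sigma_0(1+hk)$, with $k$ uniform among the elements of $\widehat\ZZ$ for which $1+hk$ is a unit. The $p$-components of $k$ are independent. They are uniform for $p\mid h$, and uniform outside one class modulo $p$ for $p\nmid h$.

As a function of $k$, the summand is a constant times a character of order $r'=r/(r,a)$. Its mean therefore has modulus at most $1/\varphi(r')\le(r,a)/\varphi(r)$. Grouping the $a$ according to $e=(r,a)$, we bound the coefficient by
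$$\sum_{e\mid r}\frac{e}{\varphi(r)}W_{xD/e}(Dz)\ll\frac{\tau(r)}{\varphi(r)}\,xD\,\lambda(rK^2\sqrt I)\ll xD\,\lambda(K^2\sqrt I)R^{-1/2}.$$
By Parseval's identity, each of the $I$ pairs of cosets of $G_0$ contributes at most $D$ times this bound. The total is $\ll xK^2Q^2\lambda(K^2\sqrt I)R^{-1/2}\ll xQ^2/K$.
\end{proof}

\section{Progressions in parallel classes}\label{sec:prog}

\begin{lemma}\label{rich}
Let $J_0\subseteq J$ with $|J_0|\le K$, and let $M\in\Ac$ satisfy
$$\sum_{j\notin J_0}\rho_j\sin\theta(M,j)\le\tfrac1{20}.$$
Then there are distinct $i,j\in J_0$, not parallel to $M$, such that the points of $M$ lying on lines of both classes have density at least $1/(10K^2)$ on $M$.
\end{lemma}
\begin{proof}
Let $b$ be the sum of these densities over all unordered pairs in $J_0$. Let $y\le1/20$ be the density of points where $M$ crosses a line from outside $J_0$. The vertices on $M$ which are not double have density at most $b+y$. By Lemma \ref{basic}(2), so do the double points.

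Now count the crossings of $M$ with lines from $J_0$. Vertices with at least two such crossings contribute at most $2b$. A vertex with exactly one is double or lies on a line from outside $J_0$. Hence \eqref{iso} gives $1/3-1/20\le2b+(b+y)+y$, and so $b>1/20$.
\end{proof}

\begin{lemma}\label{subgroup}
Let $T\subset\QQ/\ZZ$ satisfy $|T|\ge Q/K$ and $E(T)\ge|T|^3/K$. Suppose that all elements of $T-T$ have order at most $Q$. Then a coset of some subgroup of order at most $K^*Q$ contains at least $Q/K^*$ elements of $T$.
\end{lemma}
\begin{proof}
Take $T_1$ and $P$, of dimension $r$, from Theorem \ref{sanders}. Let $R\le K^{O(1)}$ be an integer with $|T_1+P|\le R|T_1|$. Replace each $L_i$ by $\lfloor L_i/R\rfloor$, and call the resulting progression $P'$. Then $|P'|\ge|P|/(2R)^r\ge Q/K^*$.

For $b\in P'$, the $R+1$ sets $T_1+kb$ with $0\le k\le R$ lie in $T_1+P$, so two of them meet. Hence every element of $P'$ has order at most $RQ$.

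We enlarge $G=G_0$ by absorbing generators $b_i$, preserving the following property: $|\langle G,x\rangle|\le RQ$ for every $x$ in the progression spanned by the remaining generators. This holds at the start, because $x+G_0$ contains a generator of the cyclic group $\langle G_0,x\rangle$.

Put $Q_1=RQ/|G|$, and suppose that some remaining $b_i$ has $L_i\ge c_0\log^2(2Q_1^2)$. Let $x$ lie in the progression spanned by the other remaining generators. The cyclic group $\langle G,x,b_i\rangle/G$ has order $q\le Q_1^2$. It is generated by $x+\nu b_i$ unless $\nu$ lies in a forbidden class, of which there is at most one for each prime divisor of $q$. By Theorem \ref{sieves}(2) it is generated by $x+\nu b_i$ for some $|\nu|\le L_i$. So we may replace $G$ by $\langle G,b_i\rangle$.

When the process stops, $P'$ is covered by $B=O(\log^2(2Q_1))^r$ cosets of $G$. Thus $Q_1\le K^*B$, which implies $Q_1\le K^*$ and $B\le K^*$. Finally, since $|T_1+P'|\le R|T_1|$, some translate of $P'$ contains at least $|P'|/R$ elements of $T_1$. One of its $B$ cosets has the required property.
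\end{proof}

Call $J_0\subseteq J$ \emph{dominant} if $\sum_{j\notin J_0}\rho_j\le1/20$.

\begin{propo}\label{pieces}
Suppose that there is a dominant set of at most $K$ classes. Then every periodic subset of any $S_k$ is the disjoint union of a periodic remainder of density at most $1/K$ and of at most $K^*$ periodic sets, called \emph{pieces}. Each piece has density at least $1/K^*$ and lies in an arithmetic progression whose difference is between $1/K^*$ and $K^*$.
\end{propo}
\begin{proof}
It suffices to find one piece in a periodic set $S\subseteq S_k$ of density greater than $1/K$, and then to iterate. There is a periodic $S'\subseteq S$ of density at least $K^{-3}$ for whose lines Lemma \ref{rich} holds with the same pair $i,j$.

Write the points of the line $s\in S'$ as $sn_k+te$, where $e$ is a unit vector perpendicular to $n_k$. Such a point lies on class $i$ if and only if
$$t+\alpha s\in X:=S_i/\langle n_i,e\rangle,\qquad\text{where }\alpha=\langle n_i,n_k\rangle/\langle n_i,e\rangle.$$
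Define $Y$ and $\beta$ in the same way for class $j$. Lemma \ref{rich} forces $|\langle n_i,e\rangle|,|\langle n_j,e\rangle|\ge1/(10K^2)$. So $\gamma=\alpha-\beta$ satisfies $0<|\gamma|\le20K^2$.

By Lemma \ref{basic}(4), the sets $X$, $Y$ and $Z=\gamma S'$ have a common period $p$. We choose it so that $Q=p/|\gamma|$ is a period of $S_k$. Modulo $p$ we have $|X|,|Y|\le p$ and $|Z|\ge p/(20K^5)$. Each $z\in Z$ has at least $p/(10K^2)$ representations $z=x-y$. Two applications of the Cauchy--Schwarz inequality give
$$\Big(\frac{|Z|p}{10K^2}\Big)^2\le|X|\,E(Y,Z)\le p\sqrt{p^3E(Z)}.$$
Hence $E(Z)\ge|Z|^3/K^{O(1)}$. By Lemma \ref{conj}(3) we may apply Lemma \ref{subgroup} to $S'/Q$ modulo $\ZZ$, with $K^{O(1)}$ in place of $K$. This gives the piece.
\end{proof}

The \emph{normal} of a piece $X\subseteq S_j$ is the linear form $w_X=\langle n_j,\cdot\rangle/\varepsilon$, where $\varepsilon$ is the difference of its progression. It is rational on $\Lambda$. We identify pieces with the corresponding sets of lines.

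\begin{corol}\label{few}
Suppose that there is a dominant set of at most $K$ classes, and decompose all $S_j$ with $40K^2$ in place of $K$. Then for every $M\in\Ac$ there are non-parallel pieces $X,Y$, and two distinct points of $M$ at distance at most $K^*$, each of which lies on a line of $X$ and on a line of $Y$. Moreover $N\le K^*$.
\end{corol}
\begin{proof}
The remainders account for at most half of the density $1/(10K^2)$ in Lemma \ref{rich}. So some pair of pieces has common points of density at least $1/K^*$ on $M$, which gives the two points. On their difference, $w_X$ and $w_Y$ take integer values of size at most $K^*$. This leaves at most $K^*$ directions for $M$.
\end{proof}

\begin{propo}\label{spread}
There is an absolute $c\in(0,1)$ such that the following holds for large $N$. Put $n=\exp((\log N)^c)$, and call a class $j$ \emph{light} if $\rho_j\le1/n$. Then for every direction $e$,
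$$\sum_{j\ \mathrm{light}}\rho_j\sin\theta(e,j)\ge\tfrac1{2000}.$$
\end{propo}
\begin{proof}
Suppose that this fails for $e$. Let $J_0$ be the set of classes which are not light, so that $|J_0|\le n$. Let $J_e$ be the set of classes within angle $1/40$ of $e$. Then Lemma \ref{rich} applies to $J_0$ and to every line from $J_e$. The light classes outside $J_e$ have total density at most $1/40$.

If $c$ is small enough, then Corollary \ref{few} shows that the classes with $\rho_j>n^{-31}$ are not dominant. So the classes in $J_e$ with $\rho_j\le n^{-31}$ have total density at least $1/40$. Among their lines there is a periodic set of total density at least $1/(40n^2)$ for which Lemma \ref{rich} holds with the same pair $i,j$.

For large $t$, at least $t/(40n^2)$ of these lines meet the disc of radius $t$ about $0$. Put $A=(S_i\cup S_j)\cap[-2t,2t]$, so that $|A|\le9t$. In the coordinates $\langle n_i,\cdot\rangle,\langle n_j,\cdot\rangle$, each of the lines contains at least $t/(10n^2)$ points of $A\times A$. By Theorem \ref{elekes}, either $\gg tn^{-30}$ of them are parallel or $\gg tn^{-16}$ are concurrent. But at most $3tn^{-31}$ are parallel and at most $N$ are concurrent. This is a contradiction for large $N$ and $t\to\infty$.
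\end{proof}

From now on $X\lesssim Y$ means $X\ll(\log N)^{O(1)}Y$. For three lines from classes $i,j,k$, not all parallel, let $\psi=\psi_{ijk}$ be the largest of $\sin\theta_{ij}$, $\sin\theta_{ik}$, $\sin\theta_{jk}$. Let $\Delta$ be the absolute value of the determinant with the three rows $(n_\nu,s_\nu)$ describing the lines. If the first two lines meet in $v$ and the third is $M$, then $\Delta=\sin\theta_{ij}\dist(v,M)$.

\begin{propo}\label{triples}
\begin{enumerate}
\item For $r\ge1/N$, the expected density of pairs $s,s'\in S_j^\sigma$ with $0<|s-s'|\le r$ is $\lesssim r(\rho_j^2+N^{-10})$.
\item For $i\ne j$, any $k$, and $u\ge\psi_{ijk}/N$, the expected density of triples of lines of $\Ac^\sigma$ from the classes $i,j,k$ with $0<\Delta\le u$ is $\lesssim u(\rho_i\rho_j\rho_k+N^{-10})$.
\end{enumerate}
\end{propo}
\begin{proof}
Let $Y=y_0+\beta S_j$ with $1/2\le|\beta|\le1$, and suppose that $Y\subset\QQ S_k$. We claim that the expected density of pairs in $S_k^\sigma\times Y^\sigma$ at distance in $(0,r]$ is
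$$\lesssim r(\rho_j\rho_k+N^{-10}).$$
Decompose $S_j$ and $S_k$ by Proposition \ref{pieces}, using the dominant set $J$ and $K=N^{20}$. By Lemma \ref{conj}(2) the remainders contribute $\ll N^{-20}(r+1)$. For two pieces, divide by a common period $Q$ and apply Lemma \ref{bilinear} with $x=r/Q$. For its parameter take a quantity $N^*$ which exceeds $N^{10}$ times the number of pairs of pieces. Since $\log N^*\lesssim1$, summing over the pieces proves the claim. Part (1) is a special case.

For (2), we may by symmetry assume that $\psi=\sin\theta_{ij}$. Then $n_k=\alpha n_i+\beta n_j$ with $|\alpha|,|\beta|\le1\le|\alpha|+|\beta|$, and we may assume $|\beta|\ge1/2$. We have $\Delta=\psi|s_k-\alpha s_i-\beta s_j|$. For each $s_i\in S_i$, modulo a sufficiently divisible period, apply the claim with $y_0=\alpha s_i$ and $r=u/\psi$. Summing over $s_i$ gives a factor $\rho_i$, and passing from the coordinates $(s_i,s_j)$ to area gives a factor $\psi$.
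\end{proof}

\section{The rank $3$ case}\label{sec:rk3}

\subsection{Thin corners}
In this subsection $N$ is large and $n$ is as in Proposition \ref{spread}. Thus $n\le N$, and every fixed power of $\log N$ is $n^{o(1)}$.

A \emph{corner} is a chamber together with one of its vertices. Let $\alpha$ be its angle, and $\ell$ the length of the shorter of its two sides at that vertex. Consider a $\Lambda$-invariant set of corners in each $\Ac^\sigma$. Its \emph{density} is the expected number of its corners per unit area. Its \emph{mass} is the expected sum of $1/\alpha$ per unit area. For $J_1\subseteq J$ put
$$\mu_{J_1}(\delta)=\sum_{i,j\in J_1,\ 0<\theta_{ij}\le\delta}\rho_i\rho_j,\qquad \mu=\mu_J.$$

\begin{lemma}\label{corners}
Let $\delta\le1/10$.
\begin{enumerate}
\item The corners with $\alpha\le\delta$ have mass $\ll\mu(\delta)$.
\item Those among them whose sides are within angle $\delta$ of a class in $J_1$ have mass $\gtrsim\mu_{J_1}(\delta)$.
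\item For $1/N\le w\le1/10$, the corners with $\alpha\le\delta$ and $\alpha\ell\le w$ have mass $\lesssim w(\mu(\delta)+N^{-7})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Two lines at angle $\theta_{ij}\le\delta$ bound at most two such corners, and their crossings have density $\rho_i\rho_j\sin\theta_{ij}$.

(2) Two lines from $J_1$ which meet at an angle $\theta\le\delta$ enclose consecutive corners with angles $\alpha_1,\dots,\alpha_k$, where $k\le N$. We have $1/\theta\le k^{-2}\sum1/\alpha_\nu$. For given $k$, a corner is enclosed by at most $k$ such pairs. Summing over all pairs, we see that $\mu_{J_1}(\delta)$ is $\ll\log N$ times the mass.

(3) Consider such a corner, with vertex $v$ and sides on $L,L'$. Put $T=w/\alpha\ge\ell$. For $T<t\le2T$, join the two points at distance $t$ from $v$ on the rays of the corner. This segment has length at most $2w$. It meets a line $M$ not containing $v$. Indeed, otherwise it would cross a triangle with sides on $L$ and $L'$, which would be the triangle of our corner, and then $t\le\ell$.

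Such a line $M$ contains a point within $2w$ of both $L$ and $L'$. So it is parallel to neither, by Lemma \ref{conj}(2), and the triple $L,L',M$ has $0<\Delta\le4\psi w$.

The set of $t$ served by a given $M$ has measure $\ll w/\psi$. This is clear if $\psi=\sin\alpha$. Otherwise $M$ crosses the $2w$-neighbourhood of $L$ or of $L'$ in a segment of length $4w/\psi$. Consequently
$$1/\alpha=T/w\ll\sum_M1/\psi.$$
Now sum over the corners and apply Proposition \ref{triples}(2) with $u=4\psi w$.
\end{proof}

Put $c_1=10^{-5}$. Let $\Omega_t$ be the set of points within distance $c_1t$ of the midpoint of a segment of length $2t$ which is contained in an edge of $\Ac^\sigma$.

\begin{lemma}\label{holes}
For $1\le t\le n$, the expected proportion of the plane covered by $\Omega_t$ is $\lesssim1/t$.
\end{lemma}
\begin{proof}
Fix $O(1)$ directions such that every direction is within $1/8000$ of one of them. For each such $e$, the light classes with $\sin\theta(e,j)\ge1/4000$ have total density at least $1/4000$, by Proposition \ref{spread}. Let $Z_e(x)=\sum_jZ_j(x)$ count the lines of these classes within distance $c_1t$ of $x$. No line crosses the interior of an edge, so $x\in\Omega_t$ implies $Z_e(x)=0$ for some $e$.

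For fixed $\sigma$ and random $x$, the $Z_j$ are pairwise independent. The mean of $Z_e$ is $\gg t$ and does not depend on $\sigma$. By Proposition \ref{triples}(1), the expected variance is at most
$$\sum_j\EE\,\EE_xZ_j^2\lesssim t+t^2\Big(\sum_{j\text{ light}}\rho_j^2+N^{-9}\Big)\ll t.$$
The claim follows from Chebyshev's inequality.
\end{proof}

\begin{lemma}\label{mu}
For $\delta\ge n^{-2/3}$ we have $\mu(\delta)\lesssim\delta$.
\end{lemma}
\begin{proof}
We may assume that $\mu(\delta)\ge\delta$ and $\delta\le1/10$. Let $w$ be a sufficiently large negative power of $\log N$. By Lemma \ref{corners}(2),(3), the corners with $\alpha\le\delta$ and $\alpha\ell>w$ have mass $\gtrsim\mu(\delta)$. Put $t=w/(3\delta)$. We may assume $t\ge1$ and $\delta\le c_1/3$, since otherwise $\delta\gtrsim1\ge\mu(\delta)$.

For such a corner, consider the points of its triangle at distance between $w/(3\alpha)$ and $2w/(3\alpha)$ from the vertex. They form a subset of $\Omega_t$ of area $w^2/(6\alpha)$. Since a triangle has three corners, Lemma \ref{holes} gives $w^2\mu(\delta)\lesssim1/t$.
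\end{proof}

\subsection{The number of directions}

\begin{propo}\label{bounded}
$N$ is bounded by an absolute constant.
\end{propo}
\begin{proof}
Suppose that $N$ is large, and put
$$\delta=n^{-1/2},\qquad\eta=\delta^{1/100},\qquad R=\delta^{-8/5}.$$
The proof has three steps. We select many long thin triangles, show that they gather at vertices of high multiplicity, and then examine the stars of these vertices.

\emph{Step 1.} By Lemma \ref{mu} we have $\mu(11\eta)\lesssim\eta$. Markov's inequality gives a set $J_1$ of light classes, of total density at least $1/4000$, such that the classes within angle $11\eta$ of any one member of $J_1$ have total density $\lesssim\eta$. Dividing the directions into arcs of length at most $\delta$, and using the Cauchy--Schwarz inequality and $\sum_{J_1}\rho_j^2\le1/n$, we get $\mu_{J_1}(\delta)\gg\delta$.

So the corners of Lemma \ref{corners}(2) have mass $\gtrsim\delta$. Let $w$ be a sufficiently large negative power of $\log N$. By Lemma \ref{corners}(1),(3) and Lemma \ref{mu}, we may discard those with $\alpha\le w\delta$ or $\alpha\ell\le w$ and keep half of the mass. The remaining corners have density $\gtrsim\delta^2$.

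A remaining corner with $\ell>R$ lies in a triangle of area $\gtrsim\delta^{-11/5}$. Such corners have density $\lesssim\delta^{11/5}$, and we discard them too.

Put $t=w/(3\delta)$ and $h=\eta t$. Each remaining corner $\kappa$, with vertex $v$, has $3t\le\ell\le R$. Let $L_\kappa$ be the line of its shorter side. Let $I_\kappa$ be the part of this side at distance between $t$ and $2t$ from $v$. The $h$-neighbourhood $U_\kappa$ of $I_\kappa$ lies in $\Omega_t$ and has area at least $2ht$.

Let $Y(\kappa)$ be the number of lines not containing $v$ which pass within $2h$ of $I_\kappa$ and make an angle of at most $10\eta$ with $L_\kappa$. Such a line has distance at most $22h$ from $v$. Together with the two lines of $\kappa$ it forms a triple with $0<\Delta\le22h\delta$. By Proposition \ref{triples}(2) and the choice of $J_1$, the expected sum of $Y(\kappa)$ per unit area is
$$\lesssim h\delta\big(\eta\mu(\delta)+N^{-7}\big)\lesssim h\eta\delta^2.$$
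After discarding at most half of the density once more, we have $Y(\kappa)\lesssim h\eta$ for all remaining corners. Call these \emph{good}. They have density $\gtrsim\delta^2$.

\emph{Step 2.} Let $m(v)$ be the number of edges at $v$ of length at most $R$. Let $\kappa$ be good with vertex $v$, and let $x\in U_\kappa$. We claim that $x\in U_{\kappa'}$ for at most $4(m(v)+Y(\kappa))$ good corners $\kappa'$.

For such a $\kappa'$ there are points of $I_\kappa$ and $I_{\kappa'}$ at distance at most $2h$. They are midpoints of segments of length $2t$ inside edges, and these segments do not cross. So the sine of the angle between $L_\kappa$ and $L_{\kappa'}$ is at most $2\eta$. Hence $L_{\kappa'}$ is counted by $Y(\kappa)$ or contains $v$.

Suppose that $L_{\kappa'}$ contains $v$. The vertex of $\kappa'$ is then either $v$ or another vertex on this line within distance $5t\le R$ of $v$. In both cases the line carries an edge counted by $m(v)$.

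Finally, the line $L_{\kappa'}$ determines the shorter side of $\kappa'$: it is the edge containing the projection of $x$. An edge is a side of four corners. This proves the claim.

Put $k=h\eta$, so that $\delta^{-0.98}\lesssim k\le\delta^{-1}$. The sets $U_\kappa$ of good corners with $m(v)\le k$ cover each point $\lesssim k$ times. By Lemma \ref{holes} these corners have density
$$\lesssim\frac{k}{ht}\cdot\frac1t=\frac{\eta}{t^2}\lesssim\eta\delta^2,$$
which is negligible. A vertex $v$ carries at most $2m(v)$ good corners. Therefore
\begin{equation}\label{many}
\text{the expected value of }\sum_{v:\ m(v)>k}m(v)\text{ per unit area is }\gtrsim\delta^2.
\end{equation}

\emph{Step 3.} Let $m=m(v)>k$. For each edge $vv'$ of length at most $R$, take the boundary edge $e$ of the star of $v$ which follows $v'$ counterclockwise. This gives $m$ distinct edges.

The star is convex, so the part of its boundary within distance $2R$ of $v$ has length at most $4\pi R$. Hence $\sum\min(|e|,R)\le4\pi R$. The exterior angles at the two ends of these edges add up to at most $4\pi$. So at least $m/2$ of the edges have length at most $16\pi R/m$, and exterior angles at most $16\pi/m$ at both ends.

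An end with exterior angle $0$ is a double point. By Lemma \ref{basic}(2), one end of $e$ has an exterior angle $\beta>0$. The line of the neighbouring boundary edge leaves this end on the outer side of $e$, at angle $\beta$ to $e$. Thus the triangle on the outer side of $e$ has a corner with $\alpha\le\beta$ and $\ell\le|e|$. Each corner arises in this way from at most two pairs $(v,e)$.

By \eqref{many}, the corners with $\alpha\le16\pi/k$ and $\alpha\ell\le(16\pi)^2R/k^2$ have density $\gtrsim\delta^2$, and hence mass $\gtrsim k\delta^2$. By Lemma \ref{corners}(3) and Lemma \ref{mu}, their mass is $\lesssim R/k^3$. We obtain
$$\delta^{-3.92}\lesssim k^4\lesssim R\delta^{-2}=\delta^{-3.6}.$$
This says $n^{0.16}\lesssim1$, which is false for large $N$.
\end{proof}

\subsection{Integrality}

\begin{theor}\label{plane}
There is an absolute constant $C$ such that every periodic simplicial line arrangement has affine coordinates with the following properties.
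\begin{enumerate}
\item Every line has an equation $ax+by=c$ with $a,b,c\in\ZZ$ and $|a|,|b|\le C$.
\item Every line contains two distinct vertices whose coordinates differ by at most $C$.
\end{enumerate}
\end{theor}
\begin{proof}
By Proposition \ref{bounded} we have $N=O(1)$. Decompose the classes as in Corollary \ref{few}, with the dominant set $J$ and $K=N$, and call the resulting $O(1)$ pieces \emph{main}. The remainders have total density at most $1/120$. So by \eqref{iso} there are main pieces $X_1,X_2$ whose angle has sine at least $1/4$. We first find a bounded patch of a conjugate which controls all main pieces.

Regard a main piece $X$ as a subset of $\ZZ/D\ZZ$ of density $\gg1$. Consider the proportion of $X^\sigma$ among $t$ consecutive residues, starting at a random one. By Parseval's identity, its variance is at most
$$\sum_{\xi\ne0}|\widehat{1_X}(\xi)|^2\min\big(1,(t\|\sigma\xi\|)^{-2}\big).$$
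Here $\xi$ runs through $D^{-1}\ZZ/\ZZ$, the transform is normalized, and $\|\cdot\|$ is the distance to $\ZZ$. By Lemma \ref{W}, the event $\|\sigma\xi\|\le t^{-1/2}$ has probability $\ll t^{-1/3}$. So the expected variance is $\ll t^{-1/3}$.

Hence there is $t=O(1)$ such that the following holds with probability at least $3/4$, for random $\sigma$ and $x\in V/\Lambda$. Each conjugated main piece has a line whose signed distance from $x$ lies in each of the intervals
$$(-2t,-t),\quad(-t,0),\quad(0,t),\quad(t,2t).$$
In this event the outer lines of $X_1^\sigma$ and $X_2^\sigma$ bound a parallelogram $\Pi$. It is contained in the disc $B$ of radius $16t$ about $x$, and every main piece has two lines through its interior.

Next apply Proposition \ref{pieces} to the remainders, with a larger $K=O(1)$. We can arrange that, with probability at least $7/8$, all lines meeting $B$ belong to pieces. There are still $O(1)$ pieces, and their normals have length $O(1)$.

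The normals of three pieces from different classes satisfy a primitive integral relation
\begin{equation}\label{rel}
a_1w_1+a_2w_2+a_3w_3=0.
\end{equation}
The points common to the three pieces lie in a translate of the lattice on which $w_1,w_2,w_3$ are integral. This lattice has density
$$|\det(w_1,w_2)|/|a_3|\ll1/\max|a_i|,$$
the left-hand side being symmetric in the indices. So, with probability at least $7/8$, all triples of pieces meeting in a point of $B$ have $\max|a_i|\le A$, for a suitable $A=O(1)$. Fix $\sigma$ and $x$ for which all three events occur.

Consider the lines containing an edge in $\Pi$, and introduce an unknown $z_X$ for each piece which has such a line. Whenever three of these lines pass through a vertex in $\Pi$, impose the relation \eqref{rel} on the unknowns. For every $y\in V$, the vector $(w_X(y))_X$ is a solution.

Conversely, given a solution, we can define $f(v)\in V$ for each vertex $v\in\Pi$ by $w_X(f(v))=z_X$, for all these lines through $v$. Lemma \ref{basic}(3) gives $f(v)=\lambda v+y$. Since some piece has two lines through $\Pi$, we get $\lambda=0$. So there are no further solutions.

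The system has bounded size and bounded integer coefficients, so its solution space has a basis of bounded integer vectors. In the corresponding linear coordinates on $V$, all these normals $w_X$ have bounded integer coefficients.

By Lemma \ref{conj}(2), $\Pi$ contains $O(1)$ triangles. Passing from triangle to triangle, we see that all edge vectors in $\Pi$ are bounded integer vectors times one real number. This number is rational of bounded height, because the values of $w_X$ on two lines of a main piece $X$ through $\Pi$ differ by a bounded nonzero integer.

Hence there are a vertex $p\in\Pi$ and a positive integer $q=O(1)$ such that $qw_X(\,\cdot-p)$ is an integer on every line of $X^\sigma$, for all main pieces $X$. Applying $\sigma^{-1}$ gives the same for the pieces $X$ themselves, with another point $p'$. Move the origin to $p'$ and multiply the coordinates by $q$. Then all lines of main pieces satisfy (1).

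Finally let $M$ be any line of $\Ac$. By Corollary \ref{few} there are main pieces $X,Y$ and two vertices on $M$ at which $w_X$ and $w_Y$ take integer values with bounded differences. This gives (1) and (2) for $M$.
\end{proof}

\section{The rank $\ge4$ case}

Let $\Ac$ be a periodic simplicial arrangement in $\RR^d$. A \emph{flat} is a nonempty intersection of hyperplanes of $\Ac$, or the whole space. The restriction $\Ac^F$ to a flat $F$ is simplicial, because its chambers are faces of simplices. It is periodic, because the hyperplanes have rational directions. Call a rational number \emph{bounded} if its numerator and denominator are $O(1)$.

\begin{lemma}\label{flats}
The differences of the vertices on a one-dimensional flat $L$ generate a cyclic group $\ZZ e_L$. Let $L,L'$ be non-parallel one-dimensional flats in a two-dimensional flat $F$. Then every line of $\Ac^F$ has a bounded or infinite slope with respect to the basis $e_L,e_{L'}$.
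\end{lemma}
\begin{proof}
Let $F\supset L$ be a two-dimensional flat. The vertices of $\Ac$ on $L$ are the vertices of $\Ac^F$ on $L$. In the coordinates of Theorem \ref{plane} for $\Ac^F$, all vertices have a common denominator of size $O(1)$, by Part (1) of that theorem. So the group is cyclic. By Part (2) its generator has bounded rational coordinates. The same holds for $e_{L'}$, and the claim on slopes follows from Part (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Take a vertex of some chamber as the origin. Let $L_1,\dots,L_d$ be the flats spanned by the edges of the chamber at this vertex, and use the basis $e_{L_1},\dots,e_{L_d}$. Each $F_{ij}=L_i+L_j$ is a flat.

Let $H\in\Ac$ have the equation $\sum a_ix_i=c$. If $a_i,a_j\ne0$, then $H\cap F_{ij}$ is a line of $\Ac^{F_{ij}}$. By Lemma \ref{flats}, the numerator and denominator of $a_i/a_j$ are at most some absolute integer $C_1$. Scale the equation so that one nonzero coefficient equals $C_1!$. Then all $a_i$ are integers with $|a_i|\le C_1\cdot C_1!$. If $a_i\neq0$, then $H$ meets $L_i$ in the vertex $(c/a_i)e_{L_i}$. Hence $c/a_i\in\ZZ$, and so $c\in\ZZ$.

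(2) Consider the matroid of the normals of the parallel classes. It is simple, has rank $d$, and is representable over $\RR$. The points of one of its rank two contractions are the parallel classes of $\Ac^F$ for a two-dimensional flat $F$. By Proposition \ref{bounded}, the matroid therefore has no $U_{2,m}$-minor, for an absolute constant $m$.

The growth rate theorem \cite{GKW} says the following about a minor-closed class of matroids which does not contain $U_{2,m}$. Either it contains all matroids representable over some finite field, or its simple members of rank $d$ have at most $Cd^2$ elements, with $C$ depending only on the class. We apply this to the class of real-representable matroids without a $U_{2,m}$-minor. The first alternative fails, since finite projective planes are not representable over $\RR$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{C14} M.~Cuntz, \emph{Frieze patterns as root posets and affine triangulations}, European J. Combin. \textbf{42} (2014), 167--178.

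\bibitem{C26} M.~Cuntz, \emph{Simplicial arrangements with special vertex}, arXiv:2607.17785.

\bibitem{CG15} M.~Cuntz and D.~Geis, \emph{Combinatorial simpliciality of arrangements of hyperplanes}, arXiv:1302.2052.

\bibitem{CG17} M.~Cuntz and D.~Geis, \emph{Tits arrangements on cubic curves}, arXiv:1711.02438.

\bibitem{CH} M.~Cuntz and I.~Heckenberger, \emph{Finite Weyl groupoids}, J. Reine Angew. Math. \textbf{702} (2015), 77--108.

\bibitem{CM} M.~Cuntz and P.~M\"ucksch, \emph{Supersolvable simplicial arrangements}, arXiv:1712.01605.

\bibitem{CMW} M.~Cuntz, B.~M\"uhlherr and Ch.~J.~Weigel, \emph{Simplicial arrangements on convex cones}, Rend. Semin. Mat. Univ. Padova \textbf{138} (2017), 147--191.

\bibitem{GKW} J.~Geelen, J.~P.~S.~Kung and G.~Whittle, \emph{Growth rates of minor-closed classes of matroids}, J. Combin. Theory Ser. B \textbf{99} (2009), 420--427.

\bibitem{Gru} B.~Gr\"unbaum, \emph{A catalogue of simplicial arrangements in the real projective plane}, Ars Math. Contemp. \textbf{2} (2009), 1--25.

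\bibitem{HR} H.~Halberstam and H.-E.~Richert, \emph{Sieve methods}, Academic Press, 1974.

\bibitem{Iwa} H.~Iwaniec, \emph{On the problem of Jacobsthal}, Demonstratio Math. \textbf{11} (1978), 225--231.

\bibitem{Mel} E.~Melchior, \emph{\"Uber Vielseite der projektiven Ebene}, Deutsche Math. \textbf{5} (1941), 461--475.

\bibitem{PRRW} G.~Petridis, O.~Roche-Newton, M.~Rudnev and A.~Warren, \emph{An energy bound in the affine group}, arXiv:1911.03401.

\bibitem{PV} A.~D.~Pollington and R.~C.~Vaughan, \emph{The $k$-dimensional Duffin and Schaeffer conjecture}, Mathematika \textbf{37} (1990), 190--200.

\bibitem{San} T.~Sanders, \emph{On the Bogolyubov--Ruzsa lemma}, Anal. PDE \textbf{5} (2012), 627--655.

\bibitem{Sil} T.~S.~R.~Silva, \emph{A sporadic simplicial arrangement of $51$ lines}, arXiv:2610.28874.

\bibitem{TV} T.~Tao and V.~Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

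\bibitem{Tij} R.~Tijdeman, \emph{Decomposition of the integers as a direct sum of two subsets}, in: Number theory (Paris, 1992--1993), Cambridge University Press, 1995, 261--276.

\end{thebibliography}

\end{document}
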